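# Light sterile neutrinos and a light pseudoscalar: thermalization and free streaming

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sterile neutrino with the mass and mixing suggested by the short-baseline anomalies thermalizes in the early Universe. A coupling to a light pseudoscalar is still regarded as a way to avoid this. We show that it cannot do so while leaving the light neutrinos free. We consider the 3+1 scheme with a general Yukawa matrix and $0.5\le m_4/{\rm eV}\le3$. The thermal potential suppresses the mixing only if it also acts on the light mass eigenstates. For a coupling to any mostly sterile state, either $\Delta N_{\rm eff}\ge0.22$ at nucleosynthesis, or $\nu_4\leftrightarrow\nu\phi$ damps the anisotropic stress of a light neutrino about a hundred times faster than the expansion, or more, for $m_4/5\le T\le3m_4$. We discuss the two constraints separately and then combine them.

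## 1. Introduction

Three-neutrino mixing describes almost all oscillation data. The exceptions include the LSND, Gallium and reactor anomalies [1], which point to a fourth state with a mass near 1 eV. The review [2] identified two obstacles to this interpretation. Appearance and disappearance data disagree, and the preferred parameters give $N_{\rm eff}\simeq4$ [3]. MicroBooNE and KATRIN have since reduced the allowed region [4], while the electron disappearance anomalies remain under discussion [5].

For the second obstacle, Ref. [2] pointed to new interactions, whose matter potential can suppress the mixing at MeV temperatures [6]. Massive vector mediators are now strongly disfavored, because the sterile and active sectors recouple later [7]; see also [8]. The light pseudoscalar model [9,10] has survived. Its most recent analysis [11] couples the pseudoscalar to $\nu_4$, takes the production to be suppressed for couplings $g\gtrsim3\times10^{-6}$, and keeps the light neutrinos free streaming in its baseline fit.

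We show that these properties are incompatible, and that changing the flavor structure of the sterile coupling does not help. It is known that decays can spoil free streaming [12,13], and sterile neutrino decays have been studied in this context [14]. What is new here is a quantitative proof that suppressing the production forces this effect.

We write the interaction of a real, effectively massless field $\phi$ with the two-component mass eigenstates as

$$
\mathcal L=-\tfrac12\,\phi\sum_{a,b=1}^4Y_{ab}\,\nu_a\nu_b+{\rm h.c.},
\tag{1}
$$

with $Y$ complex and symmetric. Let $m=m_4$ and $\theta^2=1-|U_{s4}|^2$. For a light state $i=1,2,3$ define

$$
\vartheta_i=|U_{si}U_{s4}|,\quad
\mu_i^2=\frac{m^2(1-2\theta^2)^2-m_i^2}{1+\theta^2},\quad
Z_i^2=\sum_{c=1}^4|Y_{ci}|^2,\quad
b_i=\frac{|Y_{4i}|^2}{Z_i^2}.
\tag{2}
$$

If $\phi$ couples to one normalized state $v$, then $Y=g\,vv^T$, $Z_i=|gv_i|$ and $b_i=|v_4|^2$. Hence $b_i\simeq1$ whenever $v$ is mostly sterile.

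We work in the range

$$
0.5\le m/{\rm eV}\le3,\qquad m_i\le0.06\ {\rm eV},\qquad \theta^2\le0.1,\qquad |Y_{ab}|\le10^{-4},
\tag{3}
$$

where $\mu_i\ge0.75\,m$. We require that one light state satisfies

$$
\vartheta_i^2\mu_i\ge0.004\ {\rm eV}.
\tag{4}
$$

We usually omit the index of this state. Section 4 shows that Eq. (4) covers the anomalies.

Our assumptions are the following:

- The expansion is standard and there is no large lepton asymmetry.
- The field $\phi$ has no classical background.
- In the MeV era, no mode is more populated than in equilibrium at the light-neutrino temperature $T$.
- Production is described by the usual oscillation-averaged kinetic equations, and decays by Maxwell–Boltzmann statistics.

We may take $\Delta N_{\rm eff}<0.5$, since otherwise the first alternative of our result already holds. Then

$$
H\le5.1\times10^{-28}\,\frac{T^2}{\rm eV}\,k,\qquad k=\sqrt{1+0.57\,{\rm eV}/T}.
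\tag{5}
$$

## 2. Thermalization constraints

### 2.1 Mixing in the plasma

A neutrino of momentum $p=yT$ evolves with the Hamiltonian $\mathcal M/2p$, where

$$
\mathcal M={\rm diag}(m_1^2,m_2^2,m_3^2,m^2)+\delta-W .
\tag{6}
$$

The weak term [3,15] acts only on the active subspace, whose projector is $P_a$. It obeys $0\le W\le wP_a$, with

$$
w=2.2\times10^{-8}\,y^2\,(T/{\rm MeV})^6\ {\rm eV}^2 .
\tag{7}
$$

Forward scattering through Eq. (1) gives the thermal mass matrix [16]

$$
\delta=Y^\dagger(J_\phi+J)\,Y,\qquad J_\phi=\int\frac{d^3q}{(2\pi)^3q}\,f_\phi(q).
\tag{8}
$$

Here $J$ is the same integral of the neutrino density matrix. Since $0\le J_\phi\le T^2/12$ and $0\le J\le T^2/24$, the matrix $\delta$ is positive semidefinite and

$$
\delta_{ii}\le Z^2T^2/8 .
\tag{9}
$$

Let $h$ be any normalized eigenvector of $\mathcal M$, and let $A=\|P_ah\|$ be its active amplitude. We claim that, for $w\le\mu^2$,

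$$
A\ \ge\ \frac{\vartheta-\sqrt{\delta_{ii}}/(2\mu)}{1+w/\mu^2}.
\tag{10}
$$

To prove it, note that $\vartheta\le\theta$, so we may assume $A\le\theta$. The sterile component of $h$ then has modulus at least $\sqrt{1-\theta^2}$. Splitting $h$ into its sterile and active parts gives, in the mass basis,

$$
|h_4|\ge1-2\theta^2,\qquad |h_i|\ge\vartheta-A .
\tag{11}
$$

Set $d=h^\dagger\delta h\ge0$. The eigenvalue $\Lambda=h^\dagger\mathcal Mh$ satisfies

$$
\Lambda\ge m^2(1-2\theta^2)^2+d-\mu^2\theta^2=\mu^2+m_i^2+d .
$$

Row $i$ of the eigenvalue equation is $(\Lambda-m_i^2)h_i=(\delta h)_i-(Wh)_i$. Positivity of $\delta$ gives $|(\delta h)_i|\le\sqrt{\delta_{ii}d}$, and $|(Wh)_i|\le wA$. Therefore

$$
|h_i|\le\frac{\sqrt{\delta_{ii}d}}{\mu^2+d}+\frac{wA}{\mu^2}
\le\frac{\sqrt{\delta_{ii}}}{2\mu}+\frac{wA}{\mu^2}.
$$

Together with Eq. (11), this proves Eq. (10).

The potential felt by $\nu_4$ has dropped out. However large it is, the mixing is suppressed only if the light state acquires a thermal mass of order $\vartheta m$. Only the positivity of $\delta$ was used, so Eq. (10) also holds for several light mediators.

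The coefficient $1/2$ is optimal at small mixing. For one active flavor, $w=0$ and a potential $\delta_s$ on the sterile flavor, one has $A=\theta m^2/(m^2+\delta_s)$ and $\delta_{ii}=\theta^2\delta_s$. This saturates Eq. (10) at $\delta_s=m^2$.

### 2.2 Production of dark particles

At most one eigenstate has $A^2<1/2$, and the other three are kept in equilibrium by weak interactions. From now on $h$ is the most sterile eigenstate, which becomes $\nu_4$ at low temperature. We call $h$ and $\phi$ the dark particles.

Weak collisions relax $f_h$ towards $F=(e^y+1)^{-1}$ at a rate of at least $A^2\Gamma_w$ [17], where $\Gamma_w$ is the smallest active relaxation rate. Neutrino–neutrino reactions alone give $(7\pi/27)G_F^2pT^4$ before corrections from quantum statistics [18]. We lower this by about 15% and use $\Gamma_w\ge0.68\,G_F^2pT^4$, which also applies after the electrons disappear.

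We keep the modes with $y\le6$ and define

$$
T_1=10.4\left(\frac{\mu}{\rm eV}\right)^{1/3}{\rm MeV},\qquad
T_0=\frac{4\sqrt2\,\vartheta\mu}{Z},\qquad
\eta=\frac{T_0}{T_1}=\frac{\bar Z}{Z}.
\tag{12}
$$

For these modes $w/\mu^2\le(T/T_1)^6$. By Eqs. (3) and (4),

$$
\bar Z=5.44\times10^{-7}\,\vartheta\,(\mu/{\rm eV})^{2/3}\ge2.9\times10^{-8}.
\tag{13}
$$

Equations (9) and (10) show that, for $T<\min(T_0,T_1)$, the relaxation rate is at least $y\gamma$, where

$$
\gamma=0.68\,G_F^2T^5\,\vartheta^2\,\frac{(1-T/T_0)^2}{[1+(T/T_1)^6]^2}.
\tag{14}
$$

We set $\gamma=0$ at higher temperatures. Integrating with $dt=-dT/(HT)$, and with $k\simeq1$ in this era, gives

$$
X\equiv6\int\gamma\,dt\ge404\,\frac{\vartheta^2\mu}{\rm eV}\,K(\eta),\qquad
K(\eta)=\int_0^{\min(1,\eta)}\frac{3u^2(1-u/\eta)^2}{(1+u^6)^2}\,du .
\tag{15}
$$

The function $K$ is increasing, and Jensen's inequality bounds it in two ranges.

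- For $\eta\ge1$, the weight $3u^2/(1+u^6)^2$ has integral $1/4+\pi/8$ and mean $\langle u\rangle\le3/4$. Hence $K\ge0.642\,(1-3/4\eta)^2$, with $3/4\eta\equiv3/(4\eta)$.
- For $\eta\le1$, put $u=\eta u'$. The weight $3u'^2(1-u')^2$ has integral $1/10$ and $\langle u'^6\rangle=2/33$. Hence $K\ge0.088\,\eta^3$.

In particular,

$$
K\ge0.464\quad(\eta\ge5),\qquad K\ge0.088\min(1,\eta^3)\quad(\text{all }\eta).
\tag{16}
$$

### 2.3 Effective number of neutrinos

Suppose that $Z\le\bar Z/5$, and that $Z_j\le3\times10^{-7}$ for all three light states. Reactions through $\phi$ that exchange energy with the light neutrinos have rates of order $Z_j^2|Y|^2T/16\pi$ or $Z_j^2m^2/(16\pi T)$ at most. These are negligible compared with $H$ for $T\ge3$ MeV.

Collisions among dark particles may be fast, but they conserve the dark energy density. Let $N$ be this density in units of one thermal neutrino species. Since $f_h\le F$, the modes with $y>6$ can be dropped, and

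$$
\frac{dN}{dt}\ge\frac{\gamma}{5.682}\int_0^6y^4(F-f_h)\,dy\ge\gamma\,(2.90-6N).
\tag{17}
$$

We used $\int_0^\infty y^3F\,dy=5.682$, $\int_0^6y^4F\,dy=16.5$ and $\int_0^6y^4f_h\,dy\le6\times5.682\,N$. Thus $N\ge0.48\,(1-e^{-X})$.

Only energy transferred before neutrino decoupling increases $N_{\rm eff}$, so we discard $T<3$ MeV. This lowers the bound in Eq. (15) by at most $9.8\,\vartheta^2$. With $K\ge0.464$ and $\mu\ge0.375$ eV we obtain

$$
\Delta N_{\rm eff}\ge0.48\left(1-e^{-160\,\vartheta^2\mu/{\rm eV}}\right)\ge0.22 .
\tag{18}
$$

The prefactor is smaller than one because we allowed the least favorable redistribution of energy among the dark modes.

## 3. Free-streaming constraints

We now consider the remaining couplings. We first show that some dark particles are present at eV temperatures, and then compute their effect on the light neutrinos.

### 3.1 Abundance at eV temperatures

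Define $D=\pi^2(n_4+n_\phi)/T^3$. This number is conserved by $\nu_4\leftrightarrow\nu\phi$, by elastic scattering and by $\nu_4\nu_4\leftrightarrow\phi\phi$. Reactions that change it drive the dark gas towards chemical equilibrium, so they only increase it while the gas is dilute. There are two unavoidable sources.

The first is weak production. As in Eq. (17), and using $\int_0^6y^3F\,dy=4.77$, we have $dD/dt\ge\gamma(4.77-6D)$. Equations (4), (15) and (16) give

$$
D\ge0.79\,(1-e^{-X})\ge0.104\,\min(1,\bar Z^3/Z^3).
\tag{19}
$$

The second is the annihilation of two $\nu_i$ with opposite helicities into $\phi\phi$. The amplitude has modulus

$$
|\mathcal A|=\sqrt{tu}\,|t-u|\sum_c\frac{|Y_{ci}|^2}{(m_c^2-t)(m_c^2-u)} .
$$

All terms have the same sign, so replacing every $m_c$ by $m$ gives a lower bound. With $\epsilon=m^2/s$, integration over angles yields

$$
\sigma\ge\frac{Z^4L}{32\pi s},\qquad
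L=\frac{2(1+6\epsilon+6\epsilon^2)}{1+2\epsilon}\ln\!\left(1+\frac1\epsilon\right)-6 .
\tag{20}
$$

The function $L$ increases with $s$ and exceeds 1.27 for $s\ge20m^2$. The production rate satisfies

$$
\frac{dn_\phi}{dt}+3Hn_\phi\ge\frac{Z^4\langle L\rangle}{32\pi}\left(\frac{T^2}{24}\right)^2,
$$

where each momentum is averaged with the weight $yF\,dy$.

For $T\ge5m$, pairs with $y_1,y_2\ge0.9$ and an opening angle above $60^\circ$ have $s\ge20m^2$. They carry a fraction $0.82^2\times0.75$ of the weight, so $\langle L\rangle\ge0.6$. Integrating down to $T=5m$ gives

$$
D\ge3.6\times10^{22}\,Z^4\,({\rm eV}/m),
\tag{21}
$$

until $D$ reaches about 0.1. This bound does not require Eq. (4), so it applies to every light state.

The width of $\nu_4\to\nu_i\phi$, summed over helicities, is

$$
\Gamma_0=\frac{bZ^2m}{16\pi}.
\tag{22}
$$

For $Z>\bar Z/5$ it exceeds $H$ by more than $10^7b$ at $T\le3m$. Unless $b$ is so small that our final bound is empty, decays and inverse decays therefore establish

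$$
f_i=e^{-p/T},\qquad f_\phi=\lambda e^{-q/T},\qquad f_4=\lambda e^{-E/T}.
$$

With $x=m/T$, one has $D=\lambda[1+x^2K_2(x)]\le3\lambda$, where $K_2$ is the Bessel function. Equations (13), (19) and (21) now cover all cases:

| Coupling | Lower bound on $\lambda$ | Lower bound on $\lambda Z^2$ |
|---|---|---|
| $\bar Z/5<Z\le\bar Z$ | $0.034$ | $1.1\times10^{-18}$ |
| $\bar Z\le Z\le3\times10^{-7}$ | $0.034\,\bar Z^3/Z^3$ | $2.7\times10^{-18}$ |
| $Z\ge3\times10^{-7}$ | $\min(0.034,\ 1.2\times10^{22}Z^4\,{\rm eV}/m)$ | $2.9\times10^{-18}$ |

In every row,

$$
\frac{\lambda Z^2}{1+3\lambda/2}\ge10^{-18}.
\tag{23}
$$

If $\lambda$ approaches one, the common temperature shifts by a factor of order one, which we neglect. In that case $\lambda Z^2$ is well above this bound.

### 3.2 Damping of the anisotropic stress

Write the perturbations as $\delta f_a=f_a\psi_a$. The quadratic form of the linearized collision operator is the integral of $(\psi_4-\psi_i-\psi_\phi)^2$ over the equilibrium decay rate. All other reactions add non-negative terms.

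CMB analyses use a single-shape approximation [13,19]. We do the same and take $\psi_a$ proportional to the traceless part of $p_kp_l/E$ for all three species. The damping rate $\Gamma_{\rm NF}$ is then the quadratic form divided by the norm $\sum_a\int f_a\psi_a^2$.

Let the daughters have momenta $p\mathbf n$ and $q\mathbf n'$, and let the parent have momentum $\mathbf P$ and energy $E$. Since $m^2=pq\,|\mathbf n-\mathbf n'|^2$,

$$
p\,\mathbf{nn}+q\,\mathbf n'\mathbf n'-\frac{\mathbf{PP}}{E}
=\frac{pq}{E}(\mathbf n-\mathbf n')(\mathbf n-\mathbf n')
=\frac{m^2}{E}\,\hat{\mathbf d}\hat{\mathbf d},
\tag{24}
$$

where $\hat{\mathbf d}$ is a unit vector. The traceless part has squared norm $2m^4/(3E^2)$ for every decay angle.

The decay rate per volume is $2\int d^3P\,(2\pi)^{-3}f_4\,\Gamma_0m/E$. The norm of the perturbation is at most $(2/3)(24T^5/\pi^2)(1+3\lambda/2)$. Hence

$$
\Gamma_{\rm NF}\ge\frac{\lambda\,\Gamma_0}{1+3\lambda/2}\,\frac{x^5I(x)}{24},\qquad
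I(x)=\int_x^\infty\frac{\sqrt{e^2-x^2}}{e^2}\,\exp(-e)\,de ,
\tag{25}
$$

with $e=E/T$. This has the small-$x$ behavior $x^5\ln(1/x)$ found in [13]. Using $\sqrt{e^2-x^2}\ge e-x$ gives $I\ge(1+x)E_1(x)-\exp(-x)$. Equations (5) and (23) then imply

$$
\frac{\Gamma_{\rm NF}}{H}\ge1.6\times10^6\,b\;\frac{x^7\,[(1+x)E_1(x)-\exp(-x)]}{k\,m/{\rm eV}}.
\tag{26}
$$

The numerator of the last fraction equals $1.78\times10^{-4}$, $0.071$ and $11.9$ at $x=1/3$, $1$ and $5$, and increases over this interval. Throughout the range (3),

$$
\Gamma_{\rm NF}\ge90\,b\,H\quad(m/5\le T\le3m),\qquad
\Gamma_{\rm NF}\ge3\times10^4\,b\,H\quad(T=m).
\tag{27}
$$

A trial shape can overestimate the slowest relaxation rate, so we also give a bound that uses none. A general quadrupole perturbation has the form $\chi_a(p)Q(\hat{\mathbf p})$, with $Q(\mathbf n)=\mathbf{nn}-\mathbb 1/3$.

In the decay plane, choose unit vectors $\mathbf a\perp\mathbf n'$ and $\mathbf a'\perp\mathbf P$, and let $\mathbf z$ be the normal. The tensor

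$$
S=\mathbf{aa}'+\mathbf a'\mathbf a-2(\mathbf a\cdot\mathbf a')\,\mathbf{zz}
$$

is traceless, has $\|S\|^2\le8$, and is orthogonal to both $Q(\mathbf n')$ and $Q(\hat{\mathbf P})$. Let $\Theta$ be the angle between the daughters. The angle between $\mathbf n$ and $\mathbf P$ has sine $q\sin\Theta/|\mathbf P|$, so projecting on $S$ gives

$$
\|\chi_4Q(\hat{\mathbf P})-\chi_iQ(\mathbf n)-\chi_\phi Q(\mathbf n')\|^2
\ge\frac{\chi_i^2\,q^2\sin^4\Theta}{2(p+q)^2}.
$$

A neutrino of momentum $p$ is absorbed at the rate $\Gamma_0m\,f_\phi\,dq/p^2$. We keep $q\ge m^2/2p$, where $\sin^2\Theta\ge m^2/2pq$, divide by $\|Q\|^2=2/3$, and apply Jensen's inequality to the $q$ integral. The quadratic form is then at least $\int f_i\,\Gamma_2\,\psi_i^2$, with

$$
\Gamma_2(y)=\frac{3}{16}\,\lambda\Gamma_0\,\frac{x^5\exp(-x^2/2y)}{y^4\,(1+y+x^2/2y)^2}.
\tag{28}
$$

This bound ignores the exchange of energy between modes. Even so, it exceeds $30\,bH$ for all $1\le y\le6$ and $1\le x\le3$.

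## 4. Combined constraints

The cases treated in Sections 2.3 and 3 exhaust the possible couplings. We have therefore obtained the following result.

> Under the assumptions of Section 1, for every Yukawa matrix and every mass and mixing satisfying Eqs. (3) and (4), at least one of the following holds:
>
> **(a)** $\Delta N_{\rm eff}$ at nucleosynthesis obeys Eq. (18), and is at least 0.22.
>
> **(b)** A light neutrino $\nu_j$ obeys Eq. (27), with $b=b_j$, at redshifts $1200\,m/{\rm eV}\lesssim z\lesssim18000\,m/{\rm eV}$.
>
> In (b), $\nu_j$ is either the state in Eq. (4) or a state with $Z_j>3\times10^{-7}$.

For mixing with the electron flavor only, $|U_{si}|^2\simeq(0.68,\,0.30,\,0.022)\,\theta^2$. The table evaluates the result for the two reactor best fits reported in [2] and for a mixing of the size needed by the Gallium data.

| $\Delta m^2_{41}/{\rm eV}^2$ | $\theta^2$ | $\vartheta_1^2\mu_1/{\rm eV}$ | Minimum $\Delta N_{\rm eff}$ in (a) | Redshifts in (b) |
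|---|---|---|---|---|
| 0.4 | 0.01 | 0.0041 | 0.23 | 750–11000 |
| 1.3 | 0.01 | 0.0075 | 0.33 | 1400–20000 |
| 3 | 0.08 | 0.070 | 0.48 | 2100–31000 |

Alternative (a) conflicts with the limit $\Delta N_{\rm eff}\le0.125$ at 95% CL from light elements and the CMB [20]. Helium alone, $Y_p=0.2458\pm0.0013$, disfavors $\Delta N_{\rm eff}=0.22$ at about $3\sigma$. This follows from the standard prediction $Y_p\simeq0.247+0.013\,\Delta N_{\rm eff}$.

Alternative (b), with $b\simeq1$, conflicts with the CMB. Planck requires free streaming at $2000\lesssim z\lesssim10^5$ when all three species interact [21]. A single species is also constrained. For permanently interacting radiation, the free-streaming fraction must exceed 0.80 [22], and Ref. [11] itself limits the fluid fraction to 0.12. The closest published analysis treats decays and inverse decays of eV-scale particles, including the case of one interacting species [19]. Its mild preference for that case has the damping begin only at $z=1100$–$3500$. In (b), the damping is already fast at $z\simeq9000$ or earlier.

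Two choices of coupling show how the result applies to the existing model.

**Coupling to $\nu_4$.** This is the Lagrangian written in [11], and it has $Z_i=0$. Equation (6) becomes the ordinary 3+1 Hamiltonian with $m^2$ replaced by $m^2+\delta_{44}$. A larger splitting weakens the suppression by the weak potential. The interaction therefore does not prevent the thermalization found in [3].

**Coupling to $\nu_s$.** Here the potential does suppress the mixing, but $|Y_{4i}|=g\vartheta_i$. For $g=3\times10^{-6}$, $m=1.14$ eV and $\theta^2=0.01$, the total width of $\nu_4$ is $2\times10^{-15}$ eV, a lifetime of 0.3 s. This is nine orders of magnitude above the scale $\theta^2g^4T$ of the collisional conversion considered in [11] at $T\sim1$ eV. Since $\lambda$ is common to all light states, their damping rates are in the ratio $1:0.44:0.03$ for electron mixing. All three are then damped around $T=m$.

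Finally, we translate the result into oscillation parameters. Unitarity gives $\sum_i|U_{si}|^2=\theta^2$, so some state has $\vartheta_i^2\ge\theta^2(1-\theta^2)/3$. The product of this quantity and $\mu_i$ increases with $\theta^2$ in the range (3), and exceeds 0.004 eV at $\theta^2m=0.014$ eV. If both alternatives are rejected, it follows that

$$
\theta^2m<0.014\ {\rm eV},\qquad
\sin^22\vartheta_{e\mu}=4|U_{e4}|^2|U_{\mu4}|^2\le\theta^4<2\times10^{-4}\,\frac{{\rm eV}^2}{m^2}.
\tag{29}
$$

The appearance anomalies need $\sin^22\vartheta_{e\mu}\gtrsim10^{-3}$ [2]. At $m=1$ eV, Eq. (29) is five times stronger than the disappearance bound quoted in [2], and it holds in the presence of the pseudoscalar.

## 5. Prospects and conclusions

The cosmological tension of the 3+1 model persists when the sterile neutrino couples to a light pseudoscalar. The matrix elements needed to suppress the production also make $\nu_4$ decay. The inverse decays then stop the light neutrinos from free streaming in the epoch probed by the CMB. The fits of [11] remain applicable to recoupled dark radiation of a different origin, but not to a short-baseline sterile neutrino hidden by this mechanism.

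We have not performed a likelihood analysis. The rejection of alternative (b) rests on published limits for similar damping histories. It is weakest when only one species is affected, and a dedicated CMB fit would be needed to assign it a significance.

The result does not exclude matrices with $b_j\ll1$, in which $\phi$ couples to the light neutrinos directly but hardly connects them to $\nu_4$. It also does not cover additional light hidden particles, although Eq. (10) still holds for any positive thermal mass matrix that they generate. Classical background fields and late mass generation [23], large lepton asymmetries and very low reheating temperatures [24] lie outside our assumptions. If oscillation experiments confirm an eV-scale state, its cosmology will have to rely on one of these more elaborate options.
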